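\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\def\Diff{\operatorname{Diff}}

\begin{document}

\title{Inequivalent Lefschetz pencils without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete intersection surface of general type carries infinitely many pairwise inequivalent Lefschetz pencils with the same genus, number of base points and number of singular fibers as its pencil of hyperplane sections. Double planes give infinite families on minimal simply connected $4$--manifolds in every genus $g\geq 3$. In high degree, infinite families exist on every canonically polarized symplectic $4$--manifold containing a homologically essential Lagrangian torus. We then show that every closed symplectic $4$--manifold whose second cohomology is not infinite cyclic admits inequivalent pencils of equal genus. These results address both parts of Problem~4.98 of the K3 list.
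\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Donaldson and Gompf \cite{Donaldson,GS}, closed symplectic $4$--manifolds can be presented by Lefschetz pencils. Baykur and Hayano showed that pencils of positive genus are in turn classified by the Hurwitz classes of their monodromy factorizations \cite{BH_Hurwitz}. To use this as a description of $4$--manifolds, one has to know how many different pencils a single manifold can carry. Raising the degree gives pencils of ever larger genus, so the question is interesting only when the genus is fixed. Problem~4.98 of the K3 list \cite{K3} (see also \cite[Question~6.4]{BH_multi}) asks whether every closed symplectic $4$--manifold has inequivalent pencils of one and the same large genus, and whether it has infinitely many.

Finite families are known from several constructions. Park and Yun found inequivalent Lefschetz fibrations on knot surgered elliptic surfaces \cite{ParkYun1,ParkYun2}. Baykur found inequivalent pencils on suitable \emph{blow-ups} of any symplectic $4$--manifold \cite{Baykur1,Baykur2}, and further pairs appear in \cite{BH_multi,BHM}. The first infinite families were obtained recently by Lee and Serv\'an \cite{LeeServan}, in even genus, on ruled surfaces of negative Euler characteristic. Their argument uses the small monodromy group of the Matsumoto--Cadavid--Korkmaz fibration and the symplectic characterization of ruled surfaces. We know of no infinite family in the literature on a simply connected manifold, or on one that is not ruled.

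Our main theorem shows that such families exist on the most classical algebraic surfaces, with the same numerical data as Lefschetz's own pencils.

\begin{theorem}\label{mainthm}
Let $X$ be one of the following minimal simply connected complex surfaces, and let $H$ be its hyperplane class:
\begin{enumerate}
\item a smooth complete intersection of general type, with $k\geq 1$ any integer;
\item the double cover of $\CP^2$ branched along a smooth curve of degree $2g+2$, where $g\geq 3$, with $k=1$.
\end{enumerate}
Then $X$ admits pairwise inequivalent Lefschetz pencils $f_0,f_1,f_2,\ldots$ with irreducible fibers, all having the same genus, number of base points and number of singular fibers as a generic pencil in the linear system $|kH|$. The pencil $f_0$ is equivalent to a holomorphic pencil, and no other $f_n$ is. The monodromy groups of the $f_n$ fall into infinitely many conjugacy classes.
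\end{theorem}

For instance, the quintic in $\CP^3$ has infinitely many pencils of genus $6$. Case (2) gives infinitely many pencils of any prescribed genus $g\geq3$, with two base points. For $g=3$ we get infinitely many Hurwitz inequivalent factorizations of the boundary multitwist into $56$ positive Dehn twists, all describing the same smooth $4$--manifold.

Complex geometry is needed only to reach these low degrees. In high degree we have the following, where $K$ denotes the canonical class.

\begin{theorem}\label{T:canonical}
Let $(X,\omega)$ be a closed symplectic $4$--manifold such that $[\omega]$ is a positive multiple of $K$. Suppose that $X$ contains a Lagrangian torus which is nonzero in $H_2(X;\R)$. Then for every sufficiently large $k$, there are infinitely many pairwise inequivalent Lefschetz pencils on $X$ of genus $1+\frac12k(k+1)K^2$ with $k^2K^2$ base points. Each of them is compatible with a symplectic form deformation equivalent to $\omega$.
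\end{theorem}

This applies to products of two curves of genus at least two, and to sufficiently ample surfaces in any smooth projective threefold; see Corollary~\ref{C:examples}. If we ask only for finite families, almost no hypothesis is needed.

\begin{theorem}\label{T:all}
Let $X$ be a closed symplectic $4$--manifold with $H^2(X;\Z)\not\cong\Z$. Then $X$ admits two inequivalent genus--$g$ Lefschetz pencils for infinitely many $g$. If $b_2(X)\geq 3$, then for every $m$ there are infinitely many $g$ for which $X$ admits $m$ pairwise inequivalent genus--$g$ pencils with the same number of base points.
\end{theorem}

The only closed symplectic $4$--manifold known to us with $H^2\cong\Z$ is $\CP^2$; all fake projective planes have torsion \cite{PrasadYeung}. We do not settle Problem~4.98 in full. The case of $\CP^2$ is left open, and so is the existence of infinite families in general. Also, unlike the pencils in \cite{LeeServan}, ours have different fiber classes, which is how we tell them apart.

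The construction behind Theorems~\ref{mainthm} and~\ref{T:canonical} is as follows. We take two parallel tori in $X$ and precompose a pencil with a Dehn twist along the region $T^2\times[0,1]$ between them. This twist does not extend over the two tori. If the pencil is invariant under the relevant circle action near them, however, the \emph{composition} extends, and it is again a pencil on $X$. Its fiber class has changed by a multiple of the class $T$ of the tori, while its genus has not. When the original fiber class $F$ is proportional to $K$, the classes $F+nT$ lie in infinitely many orbits of the diffeomorphism group.

The twist can be viewed as a pair of cancelling Luttinger surgeries \cite{Luttinger}. The relation of these surgeries to pencils is explained in \cite{Auroux_Horikawa}, and the idea of detecting them by comparing the canonical and symplectic classes is due to Auroux, Donaldson and Katzarkov \cite{ADK}. Adapting a Donaldson pencil to a Lagrangian submanifold goes back to Auroux, Mu\~noz and Presas \cite{AMP}; we give a direct argument in the case we need.

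Section~\ref{S:background} collects the background. In Section~\ref{S:twist} we introduce the twist and prove Theorem~\ref{T:canonical}. Theorem~\ref{mainthm} is proved in Section~\ref{S:complex}. The proof of Theorem~\ref{T:all}, in Section~\ref{S:all}, is a short lattice argument which does not use the twist.

\section{Lefschetz pencils and their fiber classes}\label{S:background}

Throughout, $X$ is a closed, connected, oriented $4$--manifold. We identify $H_2(X)$ with $H^2(X)$ by Poincar\'e duality, and write $\Lambda$ for the unimodular lattice $H^2(X;\Z)/\text{torsion}$.

\subsection{Pencils and equivalence} \

A \emph{Lefschetz pencil} on $X$ is a smooth map $f\colon X\setminus B\to\CP^1$, where $B$ is a nonempty finite set of \emph{base points}, with the following local models in oriented complex charts: $(z,w)\mapsto[z:w]$ at each base point, and $(z,w)\mapsto z^2+w^2$ at each critical point. We require the critical values to be distinct. Fibers are compactified by adding $B$. The \emph{genus} and the \emph{fiber class} of $f$ are those of a regular fiber $F$, and $|B|=F^2$.

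A symplectic form is \emph{compatible} with $f$ if the fibers are symplectic. Its canonical class then satisfies
\begin{equation}\label{E:adjunction}
2g-2=F^2+K\cdot F .
\end{equation}
By Gompf's theorem, a pencil with irreducible fibers has a compatible form \cite[\S10.2]{GS}.

Two pencils are \emph{equivalent} if they are intertwined by orientation-preserving diffeomorphisms of the total spaces and of $\CP^1$. The fiber classes of equivalent pencils on $X$ thus lie in one orbit of $\Diff^+(X)$.

A genus--$g$ pencil with $b$ base points determines a factorization
\[
t_{c_l}\cdots t_{c_1}=t_{\delta_1}\cdots t_{\delta_b}
\]
in the mapping class group of the surface $\Sigma_g^b$, where the $c_i$ are the vanishing cycles and the $\delta_j$ are the boundary components. The twists $t_{c_i}$ generate the \emph{monodromy group}. For $g\geq1$, two pencils are equivalent exactly when their factorizations are Hurwitz equivalent, with permutations of the boundary components allowed \cite[Corollary~3.10]{BH_Hurwitz}.

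\subsection{Donaldson's pencils} \

Let $\omega$ be a symplectic form whose class has an integral lift $a$. Choose a Hermitian line bundle $L$ with $c_1(L)=a$ and a connection of curvature $-2\pi i\omega$. Choose a compatible almost complex structure $J$, and let $g_k$ be the metric $k\,\omega(\cdot,J\cdot)$. A sequence of sections $s$ of $L^k$ is \emph{asymptotically holomorphic} if $|\nabla^js|=O(1)$ and $|\nabla^j\bar\partial s|=O(k^{-1/2})$ in the metric $g_k$, for every $j\geq0$. We use Donaldson's theorem in the following form; see \cite{Donaldson} and \cite[\S2]{AMP}, and \cite[Theorem~1.1]{Auroux_ET} for the twist by $E$.

\begin{theorem}[Donaldson]\label{T:Donaldson}
Let $s_0,s_1$ be asymptotically holomorphic sequences of sections of $L^k$, and let $\delta>0$. For all large $k$ there are sections $s_0',s_1'$, within $\delta$ of $s_0,s_1$ in the $C^1$ norm of $g_k$, with the following properties. The section $s_0'$ vanishes transversely. The quotient $s_1'/s_0'$ becomes a Lefschetz pencil compatible with $\omega$, with fiber class $ka$, after a modification in disjoint balls of $g_k$--radius less than $1$, centered at the common zeros of $s_0',s_1'$ and at the zeros of $\partial(s_1'/s_0')$.

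The same holds for $L^k\otimes E$, where $E$ is a fixed line bundle. In particular, for every $c\in H^2(X;\Z)$ and all large $k$, there is a pencil compatible with $\omega$ with fiber class $ka+c$.
\end{theorem}

\subsection{Orbits of the diffeomorphism group} \

When $b^+(X)>1$, the Seiberg--Witten basic classes form a finite set, which is preserved by $\Diff^+(X)$. It contains the canonical class of every symplectic form \cite{Taubes}. For a minimal surface of general type it is $\{\pm K\}$ \cite{Witten,Morgan}.

\begin{lemma}\label{L:orbits}
Suppose that $b^+(X)>1$. Let $F,T\in\Lambda$, where $F$ lies in the rational span of the basic classes and $T\neq0$. Then the classes $F+nT$, $n\geq0$, lie in infinitely many orbits of $\Diff^+(X)$.
\end{lemma}

\begin{proof}
The subgroup $G$ fixing every basic class has finite index, and it fixes $F$. If $\psi\in G$ takes $F+nT$ to $F+n'T$, then $n\psi_*T=n'T$. Since $\psi_*T$ and $T$ have the same divisibility in $\Lambda$, we get $n=n'$. So the classes lie in distinct $G$--orbits, and each orbit of $\Diff^+(X)$ is a finite union of $G$--orbits.
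\end{proof}

\section{Twisting a pencil between two tori}\label{S:twist}

\subsection{The twist} \

Let $N=T^2\times D$ be embedded in $X$, where $D\subset\R^2$ is a closed disk. We use coordinates $\alpha,\beta\in\R/\Z$ on $T^2$ and $p=(x,y)$ on $D$. We give $N$ the flat K\"ahler structure with complex coordinates $x+i\alpha$ and $y+i\beta$, whose K\"ahler form is $dx\wedge d\alpha+dy\wedge d\beta$.

For distinct interior points $p_0,p_1\in D$, set
\[
T_i=T^2\times\{p_i\},\qquad X^\circ=X\setminus(T_0\cup T_1),
\]
and let $T\in\Lambda$ be the common class of the two tori. Let $A\subset N$ be the annulus on which $\beta=0$ and $p$ lies on the segment from $p_0$ to $p_1$. Its boundary consists of one $\alpha$--circle on each $T_i$, so a $2$--cycle in $X^\circ$ has a well-defined intersection number with $A$.

\begin{definition}
A pencil $f$ is \emph{adapted} to $T_0,T_1$ if these tori miss the base points and the singular fibers, and $f$ is independent of $\alpha$ in a neighborhood of each of them.
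\end{definition}

For an adapted pencil, $f(T_i)$ is the smooth image of a circle. Hence almost all fibers lie in $X^\circ$.

\begin{proposition}\label{P:twist}
Let $f$ be a pencil adapted to $T_0,T_1$. Let $F\subset X^\circ$ be a regular fiber, and put $\ell=F\cdot A$. Then for every $n\in\Z$ there is a Lefschetz pencil $f_n$ on $X$ whose fiber class in $\Lambda$ is
\[
[F]+n\ell\, T .
\]
It has the same genus and number of base points as $f$, and the same number and topological types of singular fibers. Moreover, $f_0=f$.
\end{proposition}

\begin{proof}
Choose a thin lens in $D$ around the segment, with vertices $p_0$ and $p_1$. Let $\theta\colon D\setminus\{p_0,p_1\}\to\R/\Z$ be a smooth map which vanishes outside the lens and goes once around $\R/\Z$ on each cross section of it. We arrange that $\frac12$ is a regular value whose preimage is the open segment. The formula
\[
\Phi(\alpha,\beta,p)=(\alpha+\theta(p),\beta,p),
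\]
extended by the identity outside $N$, defines an orientation-preserving diffeomorphism of $X^\circ$.

Define $f_n=f\circ\Phi^n$ on $X^\circ$, away from $\Phi^{-n}(B)$. If $U_i$ is a small disk around $p_i$, then $f$ is independent of $\alpha$ on $T^2\times U_i$, so $f_n=f$ on $(T^2\times U_i)\setminus T_i$. We therefore extend $f_n$ over $T_i$ by $f$, and the extension is a submersion there. All base points and critical points of $f_n$ lie in $X^\circ$, where $f_n$ differs from $f$ by a diffeomorphism. Thus $f_n$ is a Lefschetz pencil. Its singular fibers are the images of those of $f$ under $\Phi^{-n}$, and $\Phi^{-n}(F)$ is a regular fiber.

It remains to compute the class of this fiber. Any class in $H^2(X;\R)$ is represented by a closed form $\eta$ which equals $\lambda\,d\alpha\wedge d\beta$ on $N$, where $\lambda=\int_T\eta$. On $X^\circ$ we have
\[
(\Phi^{-n})^*\eta=\eta-n\lambda\,d\theta\wedge d\beta ,
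\]
where $d\theta\wedge d\beta$ is extended by zero outside $N$. Up to sign, this last form is Poincar\'e dual to the level set $\{\theta=\frac12,\ \beta=0\}$, which is the interior of $A$. Replacing $\theta$ by $-\theta$ if necessary, we obtain
\[
\int_{\Phi^{-n}(F)}\eta=\int_F\eta+n\ell\int_T\eta ,
\]
as required.
\end{proof}

We will compute $\ell$ as follows. Let $s$ be a transverse section of a line bundle on $X$ which is trivialized over $N$. Suppose that the zero set of $s$ lies in $X^\circ$ and is homologous to $F$ there. If $w_i$ is the winding number of $s$ along the $\alpha$--circle in $T_i$, then counting the zeros of $s$ on $A$ gives
\begin{equation}\label{E:winding}
\ell=\pm(w_1-w_0).
\end{equation}

The next lemma says that it is enough for a pencil to be approximately adapted.

\begin{lemma}\label{L:straighten}
Let $e_0,e_1$ be nonzero integers, and suppose that the sets
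\[
W_i=T^2\times\{\,|p-p_i|\leq 1/|e_i|\,\},\qquad i=0,1,
\]
are disjoint and contained in the interior of $N$. Let $f$ be a pencil which on $W_i$ has the form
\begin{equation}\label{E:model}
f=C_i\exp\bigl(2\pi e_i(y+i\beta)+h_i\bigr),\qquad C_i\in\C^*,\qquad |h_i|+\frac{|dh_i|}{|e_i|}<\frac1{10}.
\end{equation}
Then $f$ is equivalent to a pencil $f'$ which agrees with $f$ outside $W_0\cup W_1$, takes values in $\C^*$ on $W_0\cup W_1$, and equals $C_i\exp(2\pi e_i(y+i\beta))$ near $T_i$. The fibers of $f'$ in $W_i$ are symplectic for the flat K\"ahler form. After an arbitrarily small displacement of $p_0$ and $p_1$, the pencil $f'$ is adapted to $T_0,T_1$.
\end{lemma}

\begin{proof}
Take a cut-off function $\rho(p)$ supported in the interior of $W_i$, equal to $1$ near $T_i$, with $0\leq\rho\leq1$ and $|d\rho|\leq3|e_i|$. For $\tau\in[0,1]$, let $f^\tau$ be obtained by replacing $h_i$ in \eqref{E:model} with $(1-\tau\rho)h_i$. Then $d\log f^\tau$ differs from the $(1,0)$--form $2\pi e_i(dy+i\,d\beta)$ by a form of norm less than $|e_i|$. Hence $|\bar\partial f^\tau|<|\partial f^\tau|$ on $W_i$, and $f^\tau$ is a submersion with symplectic fibers there.

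We can thus solve $df^\tau(V_\tau)=-\partial_\tau f^\tau$ for vector fields $V_\tau$ supported in $W_0\cup W_1$. Their flow gives an equivalence between $f$ and $f'=f^1$. Finally, near $T_i$ the modulus $|f'|$ is a strictly monotone function of $y$. So after moving $p_i$ slightly, the circle $f'(T_i)$ contains no critical value.
\end{proof}

Note that the fibers over points near $\infty$ miss $W_0\cup W_1$, and are the same for $f$ and $f'$.

\subsection{Pencils adapted to Lagrangian tori} \

\begin{theorem}\label{T:Lagrangian}
Let $(X,\omega)$ be a symplectic $4$--manifold, $a$ an integral lift of $[\omega]$, and $T$ the class of a Lagrangian torus. For every sufficiently large $k$ there are an integer $\ell\neq0$ and pencils $f_n$, $n\in\Z$, with fiber classes $ka+n\ell\,T$ in $\Lambda$. They all have the same genus and number of base points, and each is compatible with a form deformation equivalent to $\omega$.
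\end{theorem}

\begin{proof}
By Weinstein's theorem, the torus has a neighborhood $N=T^2\times D$ on which $\omega$ is the flat K\"ahler form. Shrinking $D$, we may choose $J$ to be the flat complex structure on $N$. The bundle $L$ is trivial over $N$. After translating $D$ in $\R^2$ to absorb the holonomy, we can trivialize it so that the connection on $L^k$ is $d-2\pi ik(x\,d\alpha+y\,d\beta)$.

For $m=(m',m'')\in\Z^2$, consider the section of $L^k$ over $N$ given by
\[
\sigma_m=\exp\bigl(2\pi i(m'\alpha+m''\beta)-\pi k\,|p-m/k|^2\bigr).
\]
Its covariant derivative is
\[
\nabla\sigma_m=-2\pi\bigl((kx-m')(dx+i\,d\alpha)+(ky-m'')(dy+i\,d\beta)\bigr)\,\sigma_m .
\]
So $\sigma_m$ is holomorphic. If $\varrho=\sqrt k\,|p-m/k|$, then the $g_k$--norm of each $\nabla^j\sigma_m$ is bounded by a fixed polynomial in $\varrho$ times $e^{-\pi\varrho^2}$.

Fix interior points $q_0,q_1\in D$ with different $x$--coordinates. Fix a cut-off function $\chi(p)$, supported in the interior of $D$ and equal to $1$ near both points. Let $m_i\in\Z^2$ be a lattice point nearest to $kq_i$, and put $p_i=m_i/k$ and $e_0=e_1=e=\lfloor\sqrt k\rfloor$. The sections
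\[
s_0=\chi\cdot(\sigma_{m_0}+\sigma_{m_1}),\qquad
s_1=\chi\cdot(\sigma_{m_0+(0,e)}+\sigma_{m_1+(0,e)})
\]
are asymptotically holomorphic, since the Gaussians are exponentially small in $k$ where $d\chi\neq0$. Apply Theorem~\ref{T:Donaldson} with a small $\delta$, to get sections $s_0',s_1'$ and a pencil $f$.

Consider the region $W_i'=\{|p-p_i|\leq3/e\}$. There $|\sigma_{m_i}|$ and $|\sigma_{m_i+(0,e)}|$ are bounded below independently of $k$, while the other two Gaussians are exponentially small. It follows that $s_0'/\sigma_{m_i}$ and $s_1'/\sigma_{m_i+(0,e)}$ are within $O(\delta)+o(1)$ of $1$ on $W_i'$, in the $C^1$ norm of $g_k$. Moreover,
\[
\sigma_{m_i+(0,e)}/\sigma_{m_i}=C_i\exp\bigl(2\pi e(y+i\beta)\bigr)
\]
for a constant $C_i\neq0$. So for $\delta$ small and $k$ large, $s_1'/s_0'$ has the form \eqref{E:model} on $W_i'$. In particular, neither $s_0'$ nor $\partial(s_1'/s_0')$ vanishes on $W_i'$. The balls in Theorem~\ref{T:Donaldson} therefore miss $W_i$, and $f=s_1'/s_0'$ on $W_i$.

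By Lemma~\ref{L:straighten}, we may now replace $f$ by an adapted pencil, still compatible with $\omega$. Its fibers over points near $\infty$ are homologous in $X^\circ$ to the zero set of $s_0'$, because the fiber over $\infty$ agrees with this zero set outside disjoint balls in $X^\circ$. The winding number of $s_0'$ along the $\alpha$--circle in $T_i$ is $m_i'$. By \eqref{E:winding}, $\ell=\pm(m_1'-m_0')$. This is nonzero for large $k$, by the choice of $q_0,q_1$. Proposition~\ref{P:twist} gives the pencils $f_n$.

For the last claim, observe that $(\Phi^n)^*\omega=\omega+n\,dx\wedge d\theta$. Let $U_i$ be a disk around $p_i$ over which $f$ depends only on $y+i\beta$. Choose a smooth $2$--form $\nu$ on $D$ which agrees with $dx\wedge d\theta$ outside $U_0\cup U_1$. Pull it back to $N$ and extend it by zero. Then $\nu$ is closed and $\nu\wedge\nu=\nu\wedge\omega=0$, so $\omega+t\nu$ is symplectic for all $t\in\R$. Over $U_i$, the fibers of $f_n=f$ are tangent to $\partial_x$ and $\partial_\alpha$, and $\nu$ vanishes on them. Everywhere else, $\omega+n\nu=(\Phi^n)^*\omega$. So $\omega+n\nu$ is compatible with $f_n$.
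\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:canonical}]
Rescale $\omega$ so that $a=K$ is an integral lift of its class. The class $T$ of the torus is nonzero and satisfies $T^2=T\cdot K=0$, while $K^2>0$. So $K^\perp$ is not negative definite, and $b^+(X)>1$. Hence $K$ is a basic class. By Lemma~\ref{L:orbits}, the fiber classes $kK+n\ell\,T$ of the pencils in Theorem~\ref{T:Lagrangian} lie in infinitely many orbits of $\Diff^+(X)$. The genus is given by \eqref{E:adjunction}.
\end{proof}

\begin{corollary}\label{C:examples}
The following surfaces admit infinitely many pairwise inequivalent pencils of genus $1+\frac12k(k+1)K^2$ for every sufficiently large $k$:
\begin{enumerate}
\item a product of two curves of genus at least two;
\item a smooth surface in $|L_1\otimes L_2\otimes L_3|$, where the $L_j$ are very ample line bundles on a smooth projective threefold $Y$, and $M=K_Y\otimes L_1\otimes L_2\otimes L_3$ is very ample.
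\end{enumerate}
\end{corollary}

\begin{proof}
In (1), take the sum of the hyperbolic area forms, and the product of two nonseparating simple closed curves.

In (2), all smooth members of the linear system are diffeomorphic, so it suffices to treat one of them. Choose sections $u_j$ of $L_j$ whose zero sets meet transversely at a point $o$. Choose a section $u$ of $L_1\otimes L_2\otimes L_3$ with smooth zero divisor and $u(o)\neq0$. The surface $X_\varepsilon=\{u_1u_2u_3=\varepsilon u\}$ is smooth for small $\varepsilon\neq0$. In suitable holomorphic coordinates at $o$, independent of $\varepsilon$, it is given by $z_1z_2z_3=\varepsilon$.

By modifying a local potential, we find a K\"ahler form on $Y$ in the class $c_1(M)$ which is a multiple of the Euclidean form near $o$. Its restriction to $X_\varepsilon$ represents $K$. For small $\varepsilon$, the torus $\{|z_1|=|z_2|=|z_3|\}$ in $X_\varepsilon$ is Lagrangian. A section of $M$ which is nonzero at $o$ gives, by the Poincar\'e residue, a holomorphic $2$--form on $X_\varepsilon$. Near $o$ this form is $h\,dz_1\wedge dz_2/(z_1z_2)$, where $h$ is a holomorphic function independent of $\varepsilon$ with $h(o)\neq0$. Its period over the torus tends to $\pm4\pi^2h(o)$ as $\varepsilon\to0$. So the torus is homologically essential, and Theorem~\ref{T:canonical} applies.
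\end{proof}

\section{Non-holomorphic pencils on complete intersections and double planes}\label{S:complex}

Donaldson's theorem gives no control on the degree. To reach $k=1$, we degenerate the surface so that it contains a copy of $(\C^*)^2$, on which we can write down an approximately adapted pencil.

\subsection{A degeneration} \

Let $X$ be as in Theorem~\ref{mainthm}. It is simply connected, and $K$ is a positive integer multiple of $H$. So $X$ is minimal of general type, and $b^+(X)>1$. Surfaces with the same degrees form a connected smooth family. We are thus free to replace $X$ by any one of them.

We identify $T^2\times\R^2$ with $(\C^*)^2$ by
\[
u=e^{2\pi(y+i\beta)},\qquad v=e^{2\pi(x+i\alpha)} .
\]

\begin{lemma}\label{L:degeneration}
Let $D\subset\R^2$ be any closed disk, and let $N=T^2\times D$. For small $\varepsilon>0$ there are smooth surfaces $X_\varepsilon$ in the family of $X$, and smooth embeddings $j_\varepsilon\colon N\to X_\varepsilon$, such that:
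\begin{enumerate}
\item the class $T$ of $j_\varepsilon(T^2\times\{p\})$ is nonzero, and $T\cdot H=0$;
\item in a trivialization of $\mathcal O(kH)$ over $j_\varepsilon(N)$, there are global holomorphic sections $s_0,s_1$ with
\[
s_0\circ j_\varepsilon\to1+uv,\qquad s_1\circ j_\varepsilon\to u+v
\]
in $C^\infty(N)$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give an affine surface $\{P=0\}$ and an embedding $j_0$ of $(\C^*)^2$ into it, along which $dP$ has maximal rank.

\smallskip
\noindent{\bf Case 1}: $X\subset\CP^r$ is a complete intersection of degrees $d_3,\ldots,d_r\geq2$. We use affine coordinates $x_1,\ldots,x_r$. If $r=3$, then $d_3\geq5$, and we let
\[
P_3=x_3(x_3-x_1x_2).
\]
If $r\geq4$, we let
\[
P_3=x_3-x_1x_2,\qquad P_4=x_3x_4,\qquad P_j=x_j\quad(5\leq j\leq r).
\]
In either case $\deg P_j\leq d_j$. Put $j_0(u,v)=(u,v,uv,0,\ldots,0)$. Along $j_0$, the Jacobian of $P=(P_3,\ldots,P_r)$ with respect to $(x_3,\ldots,x_r)$ is $uv$. So the Poincar\'e residue of $dx_1\wedge\cdots\wedge dx_r/(P_3\cdots P_r)$ pulls back to $\pm du\wedge dv/(uv)$. Let $s_0=1+x_3$ and $s_1=x_1+x_2$, regarded as polynomials of degree at most $k$.

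Let $G=(G_3,\ldots,G_r)$ be affine equations of a smooth complete intersection of the given degrees. We define $X_\varepsilon$ by homogenizing $P_j+\varepsilon G_j$ in degree $d_j$.

\smallskip
\noindent{\bf Case 2}: $X$ is a double plane. We let
\[
P=x_3^2-(x_1^2-4x_2)\,x_2^2,\qquad j_0(u,v)=\bigl(u+v,\ uv,\ (u-v)uv\bigr).
\]
On the part of $\{P=0\}$ where $x_2\neq0$, we have $dP\neq0$, and the functions $x_1$ and $x_3/x_2$ are coordinates. They pull back to $u+v$ and $u-v$, so $j_0$ is an embedding. The residue form is a constant multiple of $dx_1\wedge dx_2/x_3$, which pulls back to $du\wedge dv/(uv)$. Let $s_0=1+x_2$ and $s_1=x_1$.

Let $G(x_1,x_2)$ be an affine equation of a smooth plane curve of degree $2g+2$. We define $X_\varepsilon$ to be the double plane with affine equation $P+\varepsilon G=0$.

\smallskip
In both cases smoothness is a Zariski open condition which holds at $\varepsilon=\infty$ after rescaling. So $X_\varepsilon$ is smooth for all small $\varepsilon>0$. Since $dP$ has maximal rank along the compact set $j_0(N)$, the implicit function theorem gives embeddings $j_\varepsilon\colon N\to\{P+\varepsilon G=0\}$ which converge smoothly to $j_0$. The bundle $\mathcal O(H)$ is trivialized over the affine part. This proves (2), and shows that $T\cdot H=0$.

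By adjunction, the residue form $\Omega_\varepsilon$ on the affine part has divisor a positive multiple of the hyperplane section at infinity. So it is a holomorphic, hence closed, $2$--form on $X_\varepsilon$. As $\varepsilon\to0$, the forms $j_\varepsilon^*\Omega_\varepsilon$ converge to a nonzero constant multiple of $du\wedge dv/(uv)$. Therefore $\int_T\Omega_\varepsilon\neq0$ for small $\varepsilon$, and $T\neq0$.
\end{proof}

\begin{proposition}\label{P:pencils}
There are a class $T\neq0$ in $H^2(X;\Z)$ with $T^2=T\cdot H=0$, and pencils $f_n$ on $X$ with fiber classes $kH+nT$. The pencil $f_0$ is equivalent to a generic pencil in $|kH|$. All the $f_n$ have irreducible fibers, and the same genus, number of base points and number of singular fibers.
\end{proposition}

\begin{proof}
Let $p_0=(-R,0)$ and $p_1=(R,0)$, and take $e_0=1$ and $e_1=-1$. On the sets $W_0,W_1$ of Lemma~\ref{L:straighten}, $|u|$ is bounded above and below. As $R\to\infty$, we have $v\to0$ uniformly on $W_0$, and $v\to\infty$ uniformly on $W_1$. We can write
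\[
\frac{u+v}{1+uv}\;=\;u\cdot\frac{1+v/u}{1+uv}\;=\;u^{-1}\cdot\frac{1+u/v}{1+1/(uv)} .
\]
So for large $R$ this function has the form \eqref{E:model} on both $W_0$ and $W_1$. Also $|uv|<1$ on $W_0$ and $|uv|>1$ on $W_1$. Hence the winding number of $1+uv$ along the $\alpha$--circle is $0$ on $W_0$ and $1$ on $W_1$.

Fix such an $R$, and a disk $D$ for which $W_0\cup W_1$ lies in the interior of $N$. These properties are open in the $C^1$ topology. For small $\varepsilon$ they therefore hold for the sections $s_0,s_1$ of Lemma~\ref{L:degeneration}. They continue to hold after a small generic perturbation of $s_0,s_1$ among holomorphic sections. After this perturbation, $f=s_1/s_0$ is a holomorphic Lefschetz pencil on $X_\varepsilon$, and $\{s_0=0\}$ is a regular fiber. For complete intersections see \cite[Chapter~2]{Voisin}. For double planes, $f$ is pulled back from a pencil of lines whose center lies off the branch curve and off its flex and bitangent lines.

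The singular fibers of $f$ are irreducible. On a complete intersection, the vanishing cycles generate $H_1(F)\neq0$ and are conjugate up to sign under the monodromy \cite[Chapters~2 and~3]{Voisin}, so none of them is null-homologous. On a double plane, each singular fiber is a double cover of a line with $2g$ simple branch points.

Lemma~\ref{L:straighten} replaces $f$ by an equivalent adapted pencil, and \eqref{E:winding} gives $\ell=\pm1$. We conclude by Proposition~\ref{P:twist}, changing the sign of $T$ if necessary.
\end{proof}

\subsection{Distinguishing the pencils and their monodromy groups} \

To compare monodromy groups we use winding numbers modulo $r$, as is done for linear systems on toric surfaces in \cite{Salter}. Let $\Sigma=\Sigma_g^b$, and let $U\Sigma$ be its unit tangent bundle. An \emph{$r$--framing} is a class $\xi\in H^1(U\Sigma;\Z/r)$ taking the value $1$ on the circle fiber. For an oriented simple closed curve $c$, we write $\xi(c)$ for the value of $\xi$ on the tangent lift of $c$.

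\begin{lemma}\label{L:framing}
Let $f$ be a pencil with irreducible fibers and fiber class $F$. Let $K_f$ be the canonical class of the compatible form given by Gompf's theorem. The monodromy group of $f$ fixes an $r$--framing if and only if $K_f$ is a multiple of $F$ in $H^2(X;\Z/r)$.
\end{lemma}

\begin{proof}
An $r$--framing is determined by its values on simple closed curves, and it satisfies $\xi(t_c(d))=\xi(d)\pm(d\cdot c)\,\xi(c)$ \cite{HumphriesJohnson}. The vanishing cycles $c_i$ are nonseparating, so $\xi$ is invariant exactly when all $\xi(c_i)$ vanish. Fix a trivialization of $T\Sigma$, with winding number function $\xi_0$. The $r$--framings are the classes $\xi_0+\eta$ with $\eta\in H^1(\Sigma;\Z/r)$.

The complement $Z$ of a tubular neighborhood of a regular fiber is obtained from $\Sigma\times D^2$ by attaching $2$--handles along the $c_i$. By the above, an invariant $r$--framing exists if and only if the cochain taking the value $\xi_0(c_i)$ on the $i$-th handle is zero in $H^2(Z;\Z/r)$.

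Up to sign, this cochain represents $K_f|_Z$. Indeed, the trivializations of $T\Sigma$ and $TD^2$ trivialize the canonical bundle over $\Sigma\times D^2$. Along $c_i$, the trivialization given instead by the tangent vector of $c_i$ extends over the handle, because the thimble is totally real. The two differ by $\xi_0(c_i)$. Finally, the kernel of $H^2(X;\Z/r)\to H^2(Z;\Z/r)$ is generated by $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take the pencils $f_n$, $n\geq0$, of Proposition~\ref{P:pencils}, and put $F_n=kH+nT$.

Suppose that $\psi\in\Diff^+(X)$ takes $F_n$ to $F_{n'}$. The basic classes are $\pm K$, so $\psi_*H=\pm H$. The sign is positive, since $F_n\cdot H=F_{n'}\cdot H>0$. Hence $n\psi_*T=n'T$, and comparing divisibilities gives $n=n'$. So the $f_n$ are pairwise inequivalent.

Suppose that $f_n$ is equivalent to a holomorphic pencil, and transport the complex structure to $X$. The resulting surface contains a curve of positive square, so it is projective. Its canonical class is basic, and thus equals $\pm K$. Then $nT=F_n-kH$ has type $(1,1)$. It has square zero and is orthogonal to $F_n$, so it vanishes by the Hodge index theorem. Hence $n=0$.

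Lastly, $K_{f_n}$ is a basic class, so it equals $\pm K$. For $n>0$, the image of $K$ in $H^2(X;\Z)/\Z F_n$ has infinite order, and is divisible by only finitely many integers. By Lemma~\ref{L:framing}, there is a largest $r=r(n)$ for which the monodromy group of $f_n$ fixes an $r$--framing. This number depends only on the conjugacy class of the group. If $n$ is prime to $k$, then $F_n\equiv kH$ modulo $n$, so $H$ and $K$ are multiples of $F_n$ modulo $n$. Thus $r(n)\geq n$ for such $n$, and infinitely many conjugacy classes occur.
\end{proof}

\begin{remark}
Blowing up the $b$ base points turns the $f_n$ into Lefschetz fibrations on $X\#\, b\,\CPb$, with fiber classes $kH-\sum E_j+nT$. By the blow-up formula \cite[\S2.4]{GS}, the rational span of the basic classes contains $H$ and all the $E_j$. So Lemma~\ref{L:orbits} shows that infinitely many of these fibrations are inequivalent as well. The double planes give such families in every genus $g\geq3$, including the odd genera asked about in \cite{LeeServan}.
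\end{remark}

\section{Inequivalent pencils on general symplectic $4$--manifolds}\label{S:all}

Without a torus to twist along, we can still vary the fiber class along a level set of the genus.

\begin{proof}[Proof of Theorem~\ref{T:all}]
Let $\mathcal C\subset H^2(X;\R)$ be the open cone of classes of symplectic forms deformation equivalent to the given one. These forms have a common canonical class $K$. By Theorem~\ref{T:Donaldson}, if $a$ is an integral class in $\mathcal C$ and $c\in H^2(X;\Z)$, then $ka+c$ is a fiber class for all large $k$. The genus is given by \eqref{E:adjunction} and tends to infinity with $k$.

\smallskip
\noindent{\bf Case 1}: $b_2\geq3$, or $b_2=2$ and $K$ is torsion. Choose a rational $a\in\mathcal C$ such that $a\notin\Q K$ and the span $\Pi$ of $a$ and $K$ in $\Lambda\otimes\Q$ is nondegenerate. If $K$ is torsion, any rational $a\in\mathcal C$ will do. Otherwise we need $a^2K^2\neq(a\cdot K)^2$, which holds on a dense open set.

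The space $\Pi^\perp$ is nonzero and nondegenerate, so it contains a vector $v$ with $v^2\neq0$. Choose a rational $w\in K^\perp$ with $w\cdot a\neq0$. For small rational $t\neq0$, let $v_t=v+tw$, and reflect $a$ in $v_t$:
\[
a_t=a-2\,\frac{a\cdot v_t}{v_t^2}\,v_t .
\]
Then $a_t^2=a^2$ and $K\cdot a_t=K\cdot a$. Moreover $a_t\neq a$, and $a_t\to a$ as $t\to0$. We thus obtain an infinite bounded set of rational classes in $\mathcal C$.

For a nonzero rational class $z$, let $d(z)$ be the positive rational number for which $z/d(z)$ is primitive in $\Lambda$. If $d$ took only finitely many values on our set, the set would lie in a lattice, and so be finite. Hence we can choose $m$ of its elements, say $z_1,\ldots,z_m$, with distinct values of $d$. For $k$ sufficiently large and divisible, each $kz_j$ is the image in $\Lambda$ of the fiber class of a pencil. These $m$ pencils have the same genus and number of base points. Their fiber classes have different divisibilities, so they are pairwise inequivalent.

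\smallskip
\noindent{\bf Case 2}: $b_2=2$ and $K$ is not torsion. Choose an integral $a\in\mathcal C$ which is not proportional to $K$, and let $v$ generate $a^\perp\cap\Lambda$. Then $K\cdot v\neq0$. The integer $v^2+K\cdot v$ is even, $v$ is primitive, and $\Lambda$ is unimodular. So there is a $c\in\Lambda$ with
\[
2\,c\cdot v=-v^2-K\cdot v .
\]
Lift $c$ and $v$ to $H^2(X;\Z)$. For large $k$, both $F=ka+c$ and $F'=F+v$ are fiber classes, and
\[
F'^2-F^2=2\,c\cdot v+v^2=-K\cdot v=K\cdot F-K\cdot F' .
\]
The two pencils have the same genus, but different numbers of base points.

\smallskip
\noindent{\bf Case 3}: $b_2=1$. Since $H^2(X;\Z)\not\cong\Z$, there is a torsion class $\tau\neq0$. Let $a\in\mathcal C$ be integral, and let $k$ be a large multiple of the order of the torsion subgroup. Then $ka$ and $ka+\tau$ are the fiber classes of pencils of the same genus. The first class is divisible by $k$. The second is not, for if $ka+\tau=kz$, then $z-a$ is torsion and $\tau=k(z-a)=0$. So the pencils are inequivalent.
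\end{proof}

\begin{remark}
On $\CP^2$, a pencil of positive genus has its fiber class determined up to sign by the genus, so the invariants used here say nothing. We do not know whether $\CP^2$ admits a Lefschetz pencil which is not equivalent to a holomorphic one. Theorem~\ref{T:Lagrangian} does produce pencils $f_n$ from any Lagrangian torus in $\CP^2$, but we cannot decide whether they are equivalent to each other.
\end{remark}

\end{document}
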